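\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\mf{\mathfrak}
\def\cP{\mathscr P}
\def\cO{\mathcal O}
\def\sH{\mathsf H}
\def\cc{\mathrm c}
\def\Dc{\Delta_+^{\mathrm c}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Vanishing and injectivity of the Penrose transformation]{Vanishing and injectivity of the Penrose transformation on flag domains}
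\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=G_\R/T$ be a non-classical flag domain with $G_\R$ simple of Hermitian type. We prove that the Penrose transformation on $D$ is either zero for all weights or non-zero for all weights admitting sections, according to a condition on heights of roots. This disproves an injectivity theorem of Liu and Shen. We replace that theorem by a necessary and sufficient condition, valid for all regular weights and many singular ones. On compact quotients we prove injectivity for every weight, and we compute the cokernel throughout the holomorphic chamber.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Carayol \cite{C2,C3} introduced a Penrose transformation for $SU(2,1)$ which turns Picard modular forms into cohomology classes on a non-algebraic manifold. Green, Griffiths and Kerr \cite{GGK,GGK14} studied it for $SU(2,1)$ and $Sp(4)$. Liu and Shen \cite{LS} then defined it for all groups of Hermitian type. In this paper we study when their transformation is non-zero and when it is injective.

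Let $D=G_\R/T$ be a non-classical flag domain with $G_\R$ of Hermitian type, and let $D'$ be a classical flag domain with the same compact positive roots. As in \cite{LS}, their complex structures are given by positive systems
$$\Delta_+=\Dc\cup\Delta_+^{\mathrm{nc},1}\cup\Delta_+^{\mathrm{nc},2},\qquad
\Delta'_+=\Dc\cup(-\Delta_+^{\mathrm{nc},1})\cup\Delta_+^{\mathrm{nc},2},$$
with half sums $\rho$ and $\rho'$. We abbreviate
$$I=\Delta_+^{\mathrm{nc},1},\qquad J=-\Delta_+^{\mathrm{nc},2},\qquad \Phi=I\cup J,\qquad q=\#I.$$
For weights with $\mu+\rho=\mu'+\rho'=:\zeta$, the Penrose transformation
$$\cP:H^0(D',L_{\mu'})\longrightarrow H^q(D,L_\mu)$$
is multiplication by the invariant form $\omega=\bigwedge_{\beta\in I}\omega^{-\beta}$. Its source is non-zero exactly when $\mu'$ is $\Dc$-dominant, which we always assume. The main theorem of Liu and Shen \cite[Theorem 0.2]{LS} asserts that $\cP$ is injective if
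\begin{equation}\label{LS}
\text{for each $\beta\in I$ there is $\alpha\in\Dc$ with }(\alpha,\mu'-\beta)<0.
\end{equation}
This assertion is false. Already for $SU(2,2)$, condition \eqref{LS} can hold while $H^q(D,L_\mu)=0$; see Example \ref{counter}. On the other hand, we shall see that $\cP$ is injective for many weights violating \eqref{LS}.

Except when we discuss compact quotients, $G_\R$ is simple, of real rank $r$. Order $\Phi$ by $\beta\le\beta'$ if $\beta'-\beta\in\N\Dc$. Let $\hgt$ be the height for the positive system $\Dc\cup\Phi$, and define $\eta$ by the following table.
$$\begin{array}{c|cccccc}
 &\mf{su}(m,n)&\mf{sp}(2n,\R)&\mf{so}^*(2n)&\mf{so}(2,n)&\mf e_{6(-14)}&\mf e_{7(-25)}\\ \hline
r&\min(m,n)&n&\lfloor n/2\rfloor&2&2&3\\
\eta&r&n&2r-1&\lceil n/2\rceil&4&9
\end{array}$$
Our first result says that the vanishing of $\cP$ does not depend on the weight.

\begin{theorem}[Theorem \ref{dichotomy}]\label{A}
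For every $\mu'$, the transformation $\cP$ is non-zero if and only if
\begin{equation}\label{H}
\hgt(\beta)>\eta\quad\text{for all }\beta\in I.\tag{H}
\end{equation}
\end{theorem}

The \emph{width} of a subset of $\Phi$ is the largest cardinality of an antichain in it, that is, of a set of pairwise incomparable elements. Our main result is the following criterion.

\begin{theorem}[Theorems \ref{sufficient} and \ref{necessary}]\label{B}
Suppose that $(\zeta,\beta)\ne0$ for all $\beta\in I$, for instance that $\zeta$ is regular. Put $A=\{\beta\in\Phi:(\zeta,\beta)\ge0\}$. Then $\cP$ is injective if and only if \eqref{H} holds and
\begin{equation}\label{W}
\wid(A\setminus I)=\wid(A).\tag{A}
\end{equation}
For arbitrary $\zeta$, the transformation is injective if \eqref{H} holds and \eqref{W} holds for some set $A$ lying between $\{\beta\in\Phi:(\zeta,\beta)>0\}$ and $\{\beta\in\Phi:(\zeta,\beta)\ge0\}$.
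\end{theorem}

For $A=\Phi$ and $A=\emptyset$, condition \eqref{W} follows from \eqref{H}. So on the closure of the holomorphic chamber, which is the chamber of $\Dc\cup\Phi$, injectivity is equivalent to \eqref{H}. For $SU(2,1)$ this is Carayol's range \cite[\S1]{C3}. The same equivalence holds for all scalar weights, singular or not. These include the powers of the canonical bundle used in \cite{LS}.

\begin{theorem}[Theorem \ref{scalar}]\label{C}
If $(\mu',\alpha)=0$ for all $\alpha\in\Dc$, then $\cP$ is injective if and only if \eqref{H} holds.
\end{theorem}

We do not decide injectivity for all of the remaining weights, namely those with $\zeta$ orthogonal to a root of $I$. Each line parallel to the scalar weights contains at most $q$ of them.

The idea of the proof of Theorem \ref{B} is as follows. If $F\omega$ is exact, then $F$ is a sum of derivatives along each member of a family of $q$-dimensional abelian subalgebras. We exclude this by constructing an invariant functional which does not kill $F$. It combines a Whittaker functional, attached to an antichain in $A\setminus I$, with a Jacquet functional for the roots orthogonal to that antichain. Conversely, if \eqref{W} fails, we cross walls until $\cP$ kills the image of a covariant differential operator.

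Now let $\Gamma\subset G_\R$ be discrete, co-compact and torsion-free, and let $X=\Gamma\backslash D$, $X'=\Gamma\backslash D'$. Here no hypothesis is needed for injectivity. Write $\langle B\rangle$ for the sum of the roots in $B$.

\begin{theorem}[Theorems \ref{compact1} and \ref{compact2}]\label{D}
For every $\mu'$, the transformation $\cP:H^0(X',L_{\mu'})\to H^q(X,L_\mu)$ is injective. If $\zeta$ lies in the open holomorphic chamber, then
$$\dim\operatorname{coker}\cP=\sum_B\dim H^0(X',L_{\mu'-\langle B\rangle}),$$
where $B$ runs over the non-empty lower sets of $\Phi$ which are orthogonal to $\mu'-\langle\Phi\rangle$ and satisfy $\#(B\cap I)=\#(B\cap J)$.
\end{theorem}

Thus Theorems 0.4 and 0.5 of \cite{LS}, which were deduced there from the proof of the false theorem, are true, even without \eqref{LS}. Moreover, the inequalities in Williams' Property \textbf{W} \cite{Wi} are needed only for the roots in $I$.

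Section \ref{pre} collects facts about $\Phi$. Section \ref{alg} restates the problem in terms of Lie algebra cohomology, and Section \ref{crit} constructs the functionals. Sections \ref{dom} and \ref{cpt} contain the proofs of the theorems above. Section \ref{ex} gives examples.

\section{Preliminaries}\label{pre}

In this section, we fix notation and prove two lemmas on the ordered set $\Phi$.

We may assume that $G_\C$ is simply connected. Let $K\supset T$ be maximal compact, with Weyl group $W_K\subset W$ and longest element $w_K$. Let $\rho_\cc$ be the half sum of $\Dc$. Choose root vectors $e_\alpha$ with $(e_\alpha,e_{-\alpha})=1$, and let $\omega^\alpha$ be the dual forms. For $B\subset\Phi$ put $\mf p_{\pm B}=\bigoplus_{\beta\in B}\mf g_{\pm\beta}$. The spaces $\mf p^\pm=\mf p_{\pm\Phi}$ are abelian and dual to each other. With $\mf n_\cc=\bigoplus_{\alpha\in\Dc}\mf g_{-\alpha}$, the antiholomorphic tangent spaces of $D$ and $D'$ are
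$$\mf n=\mf n_\cc\oplus\mf p_{-I}\oplus\mf p_J,\qquad \mf n'=\mf n_\cc\oplus\mf p^+.$$

The positive systems containing $\Dc$ are the sets
$$\Delta_B=\Dc\cup B\cup-(\Phi\setminus B),$$
where $B\subset\Phi$ is an upper set. Thus $\Delta_+=\Delta_I$ and $\Delta'_+=\Delta_\emptyset$. The half sum of $\Delta_B$ is $\zeta_B=\rho'+\langle B\rangle$. Its non-compact simple roots are the minimal elements of $B$ and the negatives of the maximal elements of $\Phi\setminus B$.

Any two roots of $\Phi$ have non-negative inner product, and antichains are strongly orthogonal. Let $m(\gamma)=1$ if $\gamma$ is long and $m(\gamma)=2$ if $\gamma$ is short; in the simply laced case all roots are long. For a strongly orthogonal set $R\subset\Phi$ put
$$\rk R=\sum_{\gamma\in R}m(\gamma),\quad \tau_R=\sum_{\gamma\in R}m(\gamma)\gamma,\quad
h_R=\sum_{\gamma\in R}\gamma^\vee,\quad \xi_R=\sum_{\gamma\in R}e_\gamma.$$
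We use the following three facts. The first two are standard \cite{FK,Loos,RRS}, and the third is read off from the root systems.

\smallskip
(F1) We have $\rk R\le r$. The $K_\C$-orbit of $\xi_R$ and the $W_K$-orbit of $\tau_R$ depend only on $\rk R$, and the former is open in $\mf p^+$ exactly when $\rk R=r$. Each $\tau_R$ is an extremal weight of a $K$-type in $S(\mf p^+)$. A Borel subgroup of $K_\C$ has an open orbit in $\mf p^+$.

(F2) The eigenspaces $\mf g(j)$ of $\operatorname{ad}h_R$ vanish for $|j|>2$, and
$$\mf p^-=\mf g(-2)\oplus\mf p^-(-1)\oplus\mf p^-(0),\qquad \mf g(-1)=\mf k(-1)\oplus\mf p^-(-1).$$
Let $\Phi_R=\{\beta\in\Phi:\beta(h_R)=0\}$. The spaces $\mf p_R^\pm=\mf p_{\pm\Phi_R}$ generate a subalgebra $\mf g_R$ commuting with $\mf g(\pm2)$. It is zero or simple Hermitian, of real rank $r-\rk R$. In the simply laced case, the number of roots of $\Phi$ not orthogonal to either of two given orthogonal roots of $\Phi$ is a constant $a$. The constant for $\mf g_R$ is the same.

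(F3) The roots of $\Phi$ of a given height form an antichain, called a level. For $1\le k\le r$ there is a level of rank $k$. If $R_k$ is the lowest one, then $\tau_{R_k}$ is $\Dc$-antidominant. The level $R_r$ has height $\eta$, and $\eta=1+\frac a2(r-1)$ in the simply laced case. In types $B$ and $C$ we have $w_KR_r=R_r$.
\smallskip

Since $J$ is a lower set, \eqref{H} is equivalent to $R_r\subset J$.

\begin{lemma}\label{coweight}
Let $B\subset\Phi$ be an upper set.

(1) Let $\beta,\gamma\in\Phi$ be incomparable, with $\pm\gamma$ simple for $\Delta_B$. Then $\pm\gamma$ does not occur in the expansion of $\beta$ in the simple roots of $\Delta_B$.

(2) If an antichain $R$ meets $B$, there is a linear form $\varpi$ with $\varpi\ge0$ on $\Delta_B$ and $\varpi(\tau_R)>0$.
\end{lemma}
\begin{proof}
(1) Let $\varpi$ be the fundamental coweight dual to $\pm\gamma$. If $\beta\in B$, remove from $B$ the elements $\delta<\beta$, each time a minimal one. If $\beta\notin B$, add to $B$ the missing elements $\delta>\beta$, each time a maximal one. Every such $\delta$ is incomparable with $\gamma$, hence orthogonal to it. So each step is a simple reflection fixing $\gamma$ and $\varpi$. At the end $\pm\beta$ is simple, and therefore $\varpi(\beta)=0$.

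(2) Choose $\gamma_0\in R\cap B$ and a minimal element $\gamma\le\gamma_0$ of $B$. Let $\varpi$ be dual to $\gamma$. No element of $R$ is strictly below $\gamma$. By (1), $\varpi\ge0$ on $R$, and $\varpi(\gamma_0)\ge1$.
\end{proof}

\begin{lemma}\label{uncross}
If an upper set $A$ contains a strongly orthogonal set $S$ of rank $k\ge1$, then it contains the antichain $w_KR_k$.
\end{lemma}
\begin{proof}
Otherwise $R_k$ meets the upper set $B=\Phi\setminus w_KA$. For $\varpi$ as in Lemma \ref{coweight}(2), (F1) and (F3) give $0<\varpi(\tau_{R_k})\le\varpi(\tau_{w_KS})\le0$.
\end{proof}

\section{Lie algebra cohomology}\label{alg}

In this section, we express the injectivity of $\cP$ as a property of $(\mf g,K)$-modules, and study how this property depends on $I$ and $\zeta$.

The Dolbeault complex of $L_\mu$ is the weight space $C^\bullet(\mf n,C^\infty(G_\R))_{-\mu}$, with $\mf g$ acting by right differentiation. In \cite{LS}, $\cP$ is defined through the relative de Rham complex of the correspondence space $\mathscr W\subset G_\C/T_\C$. That is the same complex with holomorphic coefficients on the preimage of $\mathscr W$ in $G_\C$. Restriction to $G_\R$ is a morphism of resolutions of $\cO(L_\mu)$, so it induces the isomorphism of \cite{EGW}. Hence
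$$\cP(F)=[F\omega]\in H^q(\mf n,C^\infty(G_\R))_{-\mu},$$
and likewise on $\Gamma\backslash G_\R$.

For a $\mf g$-module $E$ write $\sH^k_\zeta(E)=H^k(\mf n,E)_{\rho-\zeta}$. By \cite{CO}, only the infinitesimal character $-\zeta$ contributes to this space. The Hochschild--Serre filtration for $\mf n_\cc\subset\mf n$, refined by weights, gives a spectral sequence
\begin{equation}\label{HS}
\bigoplus_{B\subset\Phi}H^j(\mf n_\cc,E)_{\langle B\rangle-\mu'}\Longrightarrow\sH^*_\zeta(E),
\end{equation}
in which the displayed term has total degree $j+q-\#(B\cap I)+\#(B\cap J)$.

Let $V_\tau$ be the $K$-type of highest weight $\tau$. Let
$$N(\zeta)=U(\mf g)\otimes_{U(\mf k+\mf p^+)}V_{\mu'}^*=S(\mf p^-)\otimes V_{\mu'}^*,$$
and let $L(\zeta)$ be its irreducible quotient. Call a vector \emph{primitive} if it is non-zero and killed by $\mf n'$. In a $(\mf g,K)$-module, a primitive vector of weight $-\mu'$ generates a quotient of $N(\zeta)$. The non-zero elements of $H^0(D',L_{\mu'})$ are exactly such vectors in the module $C^\infty(G_\R)_K$ of right $K$-finite functions.

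If the Casimir operator acts on a module by $|\zeta|^2-|\rho|^2$, then expanding it gives
\begin{equation}\label{cas}
2\sum_{\beta\in\Phi}e_\beta e_{-\beta}\Big|_{V_\tau}=|\zeta|^2-|\tau+\rho'|^2
=2\sum_{\beta\in\Phi}e_{-\beta}e_\beta\Big|_{V_\tau^*}.
\end{equation}

\begin{lemma}\label{extreme}
Let $E\neq0$ be a quotient of $N(\zeta)$, with primitive generator $v$. Then $\sH^*_\zeta(E)$ is one-dimensional, spanned by $[v\omega]$. Moreover $\sH^*_{\zeta_1}(E)=0$ unless $\zeta-\zeta_1\in\N\Delta'_+$.
\end{lemma}
\begin{proof}
The weights of $E$ lie in $-\mu'+\N\Delta'_+$, and those of $\bigwedge\mf n^*$ lie in $\langle I\rangle+\N\Delta'_+$. The lowest weight spaces are $\C v$ and $\C\omega$.
\end{proof}

\begin{definition}
The pair $(I,\zeta)$ is \emph{good} if $[v\omega]\ne0$ in $\sH^q_\zeta(E)$ for every $(\mf g,K)$-module $E$ and every primitive $v\in E$ of weight $-\mu'$.
\end{definition}

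\begin{lemma}\label{reduction}
(1) The inclusion $C^\infty(G_\R)_K\subset C^\infty(G_\R)$ induces an isomorphism on $\sH^*_\zeta$.

(2) If $(I,\zeta)$ is not good, there is a Harish-Chandra module $E\supset L(\zeta)$, with a generalized infinitesimal character, such that $\sH^q_\zeta(L(\zeta))\to\sH^q_\zeta(E)$ is zero.

(3) $\cP$ is injective on $H^0(D',L_{\mu'})$ if and only if $(I,\zeta)$ is good.
\end{lemma}
\begin{proof}
(1) Write $G_\R\cong\mf p_0\times K$ by the Cartan decomposition. For both modules, the terms of \eqref{HS} are the smooth families, parametrized by $\mf p_0$, of harmonic forms on the compact manifold $K/T$.

(2) Let $v\omega=d\Psi$ with values in $E$. We may assume that $E$ is generated by $v$ and the values of $\Psi$. After passing to a quotient, $U(\mf g)v=L(\zeta)$. Let $\mf m$ be the annihilator of $L(\zeta)$ in the center $Z(\mf g)$. By the Artin--Rees lemma, $L(\zeta)\cap\mf m^sE=0$ for large $s$. Replace $E$ by $E/\mf m^sE$.

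(3) If the pair is good, $\cP$ is injective by (1). Otherwise take $E$ as in (2). The matrix coefficients of a $K$-finite functional not killing $v$ give a homomorphism $E\to C^\infty(G_\R)$. It sends $v$ to a non-zero element of $\ker\cP$.
\end{proof}

The next lemma uses the Jantzen--Zuckerman translation functors \cite[Chapter VII]{KV}. All parameters are integral and strictly $\Dc$-dominant.

\begin{lemma}\label{transl}
(1) If $(I,\zeta)$ is good and $I'\subset I$ is an upper set, then $(I',\zeta)$ is good.

(2) Let $\zeta$ be regular and let $\zeta_0$ lie in the closure of its chamber. If $(I,\zeta)$ is good, so is $(I,\zeta_0)$.

(3) The converse of (2) holds if every $\beta\in\Phi$ orthogonal to $\zeta_0$ satisfies $\beta\notin I$ and $(\zeta,\beta)>0$.
\end{lemma}
\begin{proof}
(1) We may assume $I=I'\cup\{\beta\}$. The algebras $\mf n$ for $I$ and $I'$ intersect in the ideal $\mf u=\ker\omega^{-\beta}$ of the former. The map $c\mapsto\omega^{-\beta}\wedge(c|_{\mf u})$ anticommutes with $d$. Up to sign, it sends the cocycle $v\omega$ for $I'$ to the one for $I$.

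(2) Let $U$ be the irreducible finite-dimensional module with extremal weight $\zeta-\zeta_0$. Let $\psi E$ be the component of $E\otimes U$ with generalized infinitesimal character $-\zeta_0$. Let $\varphi$ be the adjoint functor, defined with $U^*$. Then $\psi N(\zeta)=N(\zeta_0)$. For $w\in W$ and any weight $\nu$ of $U$,
\begin{equation}\label{norm}
|w\zeta-\zeta_0|\ge|\zeta-\zeta_0|\ge|\nu|,
\end{equation}
and the first inequality is strict unless $w\zeta_0=\zeta_0$.

Let $E$ have generalized infinitesimal character $-\zeta_0$. Filtering $U^*$ by $(\mf h+\mf n)$-submodules computes $\sH^*_\zeta(\varphi E)$ from the spaces $\sH^*_{\zeta-\nu}(E)$. By \eqref{norm}, only $\nu=\zeta-\zeta_0$ contributes. So $\sH^*_\zeta(\varphi E)\cong\sH^*_{\zeta_0}(E)$, naturally in $E$.

Suppose $(I,\zeta_0)$ is not good, and take $E\supset L(\zeta_0)$ as in Lemma \ref{reduction}(2). Then $\sH^q_\zeta(\varphi L(\zeta_0))\to\sH^q_\zeta(\varphi E)$ is zero. But $\varphi L(\zeta_0)$ contains a primitive vector of weight $-\mu'$, because
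$$\Hom(N(\zeta),\varphi L(\zeta_0))=\Hom(N(\zeta_0),L(\zeta_0))\ne0.$$
Hence $(I,\zeta)$ is not good.

(3) Now let $E$ have generalized infinitesimal character $-\zeta$. By \eqref{norm}, $\sH^*_{\zeta_0}(\psi E)$ is computed from the spaces $\sH^*_{w\zeta}(E)$ with $w\zeta_0=\zeta_0$, which come from the weights $w\zeta-\zeta_0$ of $U$. By hypothesis, $\zeta-w\zeta$ is a non-zero element of $\N J$ for $w\ne1$.

Since $-J\subset\Delta_+$, the $(\mf h+\mf n)$-submodule of $U$ generated by the weight $\zeta-\zeta_0$ contains none of the other weights $w\zeta-\zeta_0$. Its inclusion gives a natural map $\sH^*_\zeta(E)\to\sH^*_{\zeta_0}(\psi E)$. For $E=L(\zeta)$ this map is an isomorphism, since the other terms vanish by Lemma \ref{extreme}. In particular, $\psi L(\zeta)$ is a non-zero quotient of $N(\zeta_0)$. If the class of $L(\zeta)$ dies in $E\supset L(\zeta)$, then the class of $\psi L(\zeta)$ dies in $\psi E$.
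\end{proof}

\section{A non-vanishing criterion}\label{crit}

In this section, we construct functionals which detect the class $[v\omega]$.

Let $v^*\in V_{\mu'}$ be the highest weight vector which pairs to $1$ with the generator of $N(\zeta)$. For $\xi\in\mf p^+$ define a functional on $N(\zeta)$ by
$$\ell_\xi(f\otimes y)=f(\xi)\langle v^*,y\rangle,\qquad f\in S(\mf p^-),\ y\in V^*_{\mu'}.$$

\begin{lemma}\label{factor}
Let $A$ be an upper set with $(\zeta,\beta)\ge0$ for all $\beta\in A$. If $\xi\in\mf p_A$, then $\ell_\xi$ factors through $L(\zeta)$.
\end{lemma}
\begin{proof}
The graded dual of $N(\zeta)$ is $S(\mf p^+)\otimes V_{\mu'}$, on which $\mf p^-$ acts by differentiation. The dual $L^\vee$ of $L(\zeta)$ is the submodule generated by $V_{\mu'}$. Let $U_n$ be the $K$-span of $S^n(\mf p_A)\otimes v^*$. Since $\ell_\xi=\sum_n\xi^n\otimes v^*/n!$, it suffices to prove $U_n\subset L^\vee$.

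The space $S^n(\mf p_A)\otimes v^*$ is stable under the positive compact root vectors. Hence each $K$-type of $U_n$ has highest weight $\mu'+\nu$, with $\nu$ a sum of $n$ roots of $A$. For $n>0$ we have $|\zeta+\nu|>|\zeta|$. So \eqref{cas} gives $U_n\subset\mf p^+\mf p^-U_n\subset\mf p^+U_{n-1}$, and we conclude by induction.
\end{proof}

Given a positive system, call $\chi$ \emph{integrally dominant} if $\langle\chi,\alpha^\vee\rangle$ is not a negative integer for any positive root $\alpha$. Then no Weyl conjugate of $\chi$ is obtained from $\chi$ by adding a non-zero sum of positive roots. The next lemma is a form of the exactness of Casselman's Jacquet functor \cite[Chapter 4]{Wal}.

\begin{lemma}\label{jacquet}
Let $\mf b_1$ be a Borel subalgebra with nilradical $\mf n_1$ and half sum $\rho_1$, such that $\mf k+\mf b_1=\mf g$. Let $E_1\subset E$ be $\mf g$-modules on which $\mf k$ acts locally finitely. Let $\ell\in E_1^*$ be a $\mf b_1$-eigenvector of weight $\chi-\rho_1$, with $\chi$ integrally dominant. Then $\ell$ extends to an $\mf n_1$-invariant functional on $E$.
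\end{lemma}
\begin{proof}
We must show that $\ell$ kills $E_1\cap\mf n_1E$, so we may assume that $E$ is finitely generated. The functional $\ell$ kills $\mf mE_1$ for a maximal ideal $\mf m\subset Z(\mf g)$. By the Artin--Rees lemma we may replace $E$ by $E/\mf m^sE$ for large $s$.

The associated variety of $E$ now consists of nilpotent elements of $\mf k^\perp$. It meets $\mf n_1^\perp=\mf b_1$ inside $\mf k^\perp\cap\mf n_1=(\mf k+\mf b_1)^\perp=0$. Hence $E$ is finitely generated over $U(\mf n_1)$. The augmentation ideal of $U(\mf n_1)$ has the Artin--Rees property \cite{McC}, so $E_1\cap\mf n_1^tE\subset\mf n_1E_1$ for some $t$.

Thus $\ell$ extends to an element $\tilde\ell$ of the finite-dimensional $\mf b_1$-module $(E/\mf n_1^tE)^*$. We may take $\tilde\ell$ of generalized weight $\chi-\rho_1$. If $\mf n_1\tilde\ell\ne0$, then $E^*$ contains a $\mf b_1$-eigenvector of strictly higher weight with infinitesimal character $\chi$. This contradicts dominance.
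\end{proof}

Let $R\subset\Phi$ be strongly orthogonal. Let $\mf b_R$ be the Borel subalgebra of $\mf g_R$ whose roots lie in $\Delta'_+$, and let $\rho'_R$ be its half sum. Put
\begin{equation}\label{zetaR}
\zeta_R=\Big(\mu'-\frac12\sum_{\delta\in\Phi,\ \delta(h_R)=1}\delta\Big)\Big|_{\mf h\cap\mf g_R}+\rho'_R.
\end{equation}

\begin{proposition}\label{test}
Let $R\subset J$ be strongly orthogonal and $\xi=\xi_R$. Let $v$ be a primitive vector of weight $-\mu'$ in a $(\mf g,K)$-module $E$. Suppose that

(a) $\ell_\xi$ factors through $E_1=U(\mf g)v$;

(b) $\zeta_R$ is integrally dominant for $\mf b_R$;

(c) $J\cap\Phi_R$ contains a strongly orthogonal set of rank $r-\rk R$.

\noindent Then $[v\omega]\ne0$ in $\sH^q_\zeta(E)$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We pass to a Fourier--Jacobi module for $\mf g_R$. Put
$$\bar E=E\big/\textstyle\sum_{Y\in\mf g(-2)}(Y-(\xi,Y))E.$$
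Over $S(\mf g(-2))=\C[\mf g(2)]$, the module $E/E_1$ is equivariant for the centralizer of $h_R$ in $K_\C$. The orbit of $\xi$ under this group is open, since $[\mf k(0),\xi]=[\mf g(0),\xi]=\mf g(2)$. Equivariant quasi-coherent sheaves on a homogeneous space are flat. Hence $\bar E_1\to\bar E$ is injective.

The space $\mf g(-1)$ acts on $\bar E$ through the Weyl algebra of the symplectic form $(\xi,[\cdot,\cdot])$. The Lagrangian $\mf k(-1)$ acts locally nilpotently. Therefore
$$\bar E=\mathcal F\otimes E^\circ,\qquad \mathcal F=S(\mf p^-(-1)),\quad E^\circ=\bar E^{\,\mf k(-1)},$$
and similarly $\bar E_1=\mathcal F\otimes E_1^\circ$ with $E_1^\circ\subset E^\circ$.

The map $\mf g_R\to\mf{sp}(\mf g(-1))$ gives the oscillator action on $\mathcal F$. The difference between the given action on $\bar E$ and this one commutes with the Weyl algebra. So it makes $E^\circ$ a $\mf g_R$-module, and $\bar E$ is the tensor product module. On $\mathcal F$, the algebra $\mf k_R=\mf k\cap\mf g_R$ preserves the degree, $\mf p_R^-$ raises it and $\mf p_R^+$ lowers it. Consequently $\mf k_R$ is locally finite on $E^\circ$, and $\mf p_R^+$ is locally nilpotent on $E_1^\circ$.

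Let $\epsilon\in\mathcal F^*$ be the constant term. It is a $\mf b_R$-eigenvector of weight $\frac12\sum\delta$, with $\delta$ as in \eqref{zetaR}. By (a), $\ell_\xi$ is a functional on $\bar E_1$ killed by $\mf p^-(-1)$, so $\ell_\xi=\epsilon\otimes\ell^\circ$. As $\mf k_R$ fixes $\xi$, the functional $\ell_\xi$ is a $\mf b_R$-eigenvector of weight $\mu'$. Hence $\ell^\circ$ is a $\mf b_R$-eigenvector of weight $\zeta_R-\rho'_R$.

\textbf{Step 2.} We extend a translate of $\ell^\circ$. Let $B^\pm$ be the Borel subgroups of the group of $\mf k_R$ with roots in $\pm\Dc$. The space $\mf p_{J\cap\Phi_R}$ is $B^-$-stable, and by (c) it meets the open orbit of that group in $\mf p_R^+$. Since $B^+B^-$ is dense, it contains a point $u$ of the open $B^+$-orbit. Then $[\mf b_R\cap\mf k,u]=\mf p_R^+$, which gives
$$\mf k_R+\Ad(e^u)\mf b_R=\mf g_R.$$
By (b) and Lemma \ref{jacquet}, the functional $\ell^\circ\circ e^{-u}$ on $E_1^\circ$ extends to a functional $\tilde\ell$ on $E^\circ$ which is invariant under $\Ad(e^u)\mf p_R^-$. If $\mf g_R=0$, take $u=0$ and any extension.

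\textbf{Step 3.} Regard $\ell=(\epsilon\circ e^{-u})\otimes\tilde\ell$ as a functional on $E$. On $E_1$ it equals $\ell_\xi\circ e^{-u}$, so $\ell(v)=1$. Moreover
$$\ell\circ\Ad(e^u)Y=(\xi,Y)\,\ell\qquad(Y\in\mf p^-).$$
For $Y\in\mf g(-2)$ this holds by the definition of $\bar E$. For $Y\in\mf p^-(-1)$, the element $\Ad(e^u)Y\in\mf g(-1)$ acts on $\mathcal F$ alone and kills $\epsilon\circ e^{-u}$. For $Y\in\mf p_R^-$, it kills both factors of $\ell$.

Since $\xi\in\mf p_J$, it follows that $\ell$ vanishes on $\mf aE$, where $\mf a=\Ad(e^u)\mf p_{-I}$. Since $u\in\mf n$, the space $\mf a$ is a $q$-dimensional abelian subalgebra of $\mf n$. We have $\omega|_{\mf a}\ne0$, because $\Ad(e^u)Y\equiv Y$ modulo $\mf k+\mf p^+$. If $v\omega$ were exact, restriction to $\mf a$ would give $v\in\mf aE$, contradicting $\ell(v)=1$.
\end{proof}

\section{Penrose transformation on flag domains}\label{dom}

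In this section, we prove Theorems \ref{A}, \ref{B} and \ref{C}.

We use the following theorem of Schmid--Wolf \cite{SW90} and Wong \cite{Wong}: for all $\mu$ and $k$, the space $H^k(D,L_\mu)$ is Hausdorff, and its $K$-finite part is the corresponding derived functor module. By \cite[Theorem 5.35]{KV}, each of its $K$-types $V_\tau$ therefore satisfies
\begin{equation}\label{Ktypes}
w(\tau+\rho_\cc)-\rho_\cc\in\mu-\N\Delta_+\quad\text{for some }w\in W_K.
\end{equation}

\begin{theorem}\label{dichotomy}
If \eqref{H} holds, then $\cP\ne0$ for every $\mu'$. If \eqref{H} fails, then $\cP=0$ for every $\mu'$.
\end{theorem}
\begin{proof}
Assume \eqref{H}, and take $R=R_r$ and $\xi=\xi_R$. Then $\mf g_R=0$, so (b) and (c) of Proposition \ref{test} are vacuous. Let $v\in V_{\mu'}^*$ be the generator of $N(\zeta)$. On $\exp(\mf p^-)K_\C\exp(\mf p^+)\supset G_\R$ define
$$F(e^Yke^Z)=e^{(\xi,Y)}\langle v^*,kv\rangle.$$
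Then $F\in H^0(D',L_{\mu'})$, and $(xF)(1)=\ell_\xi(xv)$ for $x\in U(\mf g)$. So (a) holds for $F$, and $\cP(F)\ne0$ by Lemma \ref{reduction}(1).

Now suppose that $R_r$ meets $I$. Let $\sigma$ be the $\Dc$-dominant conjugate of $\tau_{R_r}$. By Lemma \ref{coweight}(2) and (F3), there is a form $\varpi\ge0$ on $\Delta_+$ with $\varpi(w\sigma)>0$ for all $w\in W_K$.

The left $K$-finite part of $H^0(D',L_{\mu'})$ is the graded dual of $N(\zeta)$. So its image under $\cP$ is dual to a submodule $N_1\subset N(\zeta)$. Suppose that $N_1$ contains a $K$-type $V_\tau^*$. Multiply its lowest weight vector by the powers of a lowest weight vector of weight $-\sigma$ in $S(\mf p^-)$. This shows that $V_{\tau+m\sigma}$ occurs in $H^q(D,L_\mu)$ for all $m\ge0$. Applying $\varpi$ to \eqref{Ktypes} gives a contradiction for large $m$. Thus $\cP$ vanishes on the $K$-finite sections. These are dense and the target is Hausdorff, so $\cP=0$.
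\end{proof}

\begin{theorem}\label{sufficient}
Let $A$ be an upper set such that $\zeta$ is dominant for $\Delta_A$. If \eqref{H} and \eqref{W} hold, then $\cP$ is injective.
\end{theorem}
\begin{proof}
By Lemmas \ref{reduction}(3) and \ref{transl}(2), it suffices to prove that $(I,\zeta)$ is good when $\zeta$ is far from all walls. Let $d=\wid(A)$. Among the antichains in $A\cap J$ with $d$ elements, choose $R$ of largest rank $k$. We verify the hypotheses of Proposition \ref{test}. Condition (a) holds for every $v$, by Lemma \ref{factor}.

\textbf{Step 1.} We claim that either $\Phi_R\cap A=\emptyset$, or the following holds: $\mf g$ is of type $C$, $k$ is odd, $r-k\ge2$, and $\Phi_R\cap A$ consists of the highest root of $\Phi_R$.

Let $\beta\in\Phi_R\cap A$. By Lemma \ref{uncross}, $A$ contains an antichain of rank $k+m(\beta)$. In the simply laced case this is impossible, as $k=d$. In types $B$ and $C$, an antichain contains at most one long root. So $k\ge2d-1$ and $k+m(\beta)\le2d$. Hence $k=2d-1$ and $\beta$ is long.

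If $r=k+1$, then Lemma \ref{uncross}, (F3) and \eqref{H} give $R_r\subset A\cap J$. This contradicts the choice of $R$. So $r-k\ge2$, and $\mf g$ is of type $C$. In that type, a non-empty upper set of long roots consists of the highest root alone. This proves the claim.

\textbf{Step 2.} We prove (b). The difference between $\zeta_R$ and the restriction of $\zeta$ does not depend on $\zeta$. So $\zeta_R$ is positive on every root of $\mf b_R$, except for $-\beta$ with $\beta\in\Phi_R\cap A$. For such a root, $\beta=2e_i$ in type $C$, and \eqref{zetaR} gives $\langle\zeta_R,\beta^\vee\rangle\in\frac k2+\mathbb Z$ with $k$ odd.

\textbf{Step 3.} We prove (c). We may assume $0<k<r$. Let $\beta$ belong to the lowest level of rank $r-k$ of $\Phi_R$. It suffices to show that $\beta\in J$. By Step 1, $\beta\notin A$, so no $\gamma\in R$ satisfies $\gamma<\beta$.

In type $B$, $\Phi$ is a chain. So $\beta$ lies below the element of $R\subset J$.

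In type $C_n$, write $\beta=e_i+e_j$ with $i\le j$. Among the indices not used by $R$, equally many are less than $i$ and greater than $j$. If $e_l+e_{l'}\in R$ with $l\le l'$ and $l'>j$, then $l<i$, since otherwise this root is below $\beta$. Hence $i-1\ge n-j$. So $\hgt(\beta)=2n+1-i-j\le\eta$, and $\beta\in J$ by \eqref{H}.

In the simply laced case, $\hgt(\beta)-1$ is the number of $\delta\in\Phi$ with $\beta-\delta\in\Dc$. By (F3) for $\mf g_R$, exactly $\frac a2(r-k-1)$ of these lie in $\Phi_R$. Each of the others is non-orthogonal to some $\gamma\in R$. The $a$ roots not orthogonal to $\beta$ or $\gamma$ form pairs with $\delta+\delta'=\beta+\gamma$. At most one root of each pair is below $\beta$, since otherwise $\gamma<\beta$. Therefore
$$\hgt(\beta)\le1+\tfrac a2(r-k-1)+\tfrac a2k=\eta,$$
and again $\beta\in J$.
\end{proof}

For the converse we need two lemmas. By a \emph{simple Levi subalgebra} for $\Delta_A$ we mean the subalgebra $\mf l$ generated by the root spaces $\mf g_{\pm\alpha}$ for a connected set of simple roots $\alpha$, not all compact. Let $\Phi_{\mf l}$ be the set of its roots in $\Phi$, and $r_{\mf l}$ its real rank. Then $A\cup\Phi_{\mf l}$ and $A\setminus\Phi_{\mf l}$ are upper sets, since they correspond to changes of the positive system inside $\mf l$.

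\begin{lemma}\label{levi}
Let $A$ be an upper set for which \eqref{W} fails. There are a simple Levi subalgebra $\mf l$ for $\Delta_A$ and an antichain $S\subset A\cap\Phi_{\mf l}$ meeting $I$, such that $\mf l$ is of tube type, $r_{\mf l}$ divides $\#\Phi_{\mf l}$, and $\langle\Phi_{\mf l}\rangle$ is a positive multiple of $\tau_S$.
\end{lemma}
\begin{proof}
Choose an antichain $R\subset A$ of largest cardinality for which the upper set $A_1$ generated by $R$ is as large as possible. Since \eqref{W} fails, $R$ meets $I$. The simple roots of $\Delta_{A_1}$ are the elements of $R$, the roots $-\beta'$ with $\beta'$ maximal in $\Phi\setminus A_1$, and some compact roots.

If such a $\beta'$ lies in $A$, then it is below at least two elements of $R$. Otherwise we could add $\beta'$ to $R$, or exchange it for one element and enlarge $A_1$. If $\beta'<\gamma\in R$, then the sum of the simple roots $\gamma$ and $-\beta'$ is a sum of positive compact roots. So it is a root, and $(\beta',\gamma)>0$. It follows that $\beta'(h_R)=2$ when $\beta'\in A$.

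Let $z$ be the central element of $\mf k$ with $\beta(z)=1$ on $\Phi$, and put $h=h_R-2z$. Then $h\le0$ on $\Phi$ and on the compact simple roots of $\Delta_{A_1}$. Also $h=0$ on $R$ and on the roots $\beta'\in A$ above. Let $\beta\in A\setminus A_1$, and expand the positive root $-\beta$ in simple roots. By Lemma \ref{coweight}(1), a root $-\beta'$ occurs only if $\beta'\ge\beta$, and then $\beta'\in A$. So $h\le0$ on every simple root that occurs, while $-\beta(h)\ge0$. Hence $h$ vanishes on all of them.

Let $\Pi$ consist of $R$ and of all simple roots occurring in these expansions. Take a connected component of $\Pi$ which meets $R\cap I$. Let $\mf l$ be the corresponding subalgebra, and $S=R\cap\Phi_{\mf l}$. The systems $\Delta_A$ and $\Delta_{A_1}$ differ only in the span of $\Pi$, so $\mf l$ is a simple Levi subalgebra for $\Delta_A$. On the roots of $\mf l$ we have $h_S=h_R=2z$. Thus $\mf l$ is of tube type, and $\tau_S$ is a positive multiple of $\langle\Phi_{\mf l}\rangle$.

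By the classification of tube domains, $r_{\mf l}$ divides $\#\Phi_{\mf l}$ unless $\mf l$ is of type $B_m$ with $m\ge2$, or $C_{2m}$. In these two cases $h_S=2z$ forces $S$ to be the short root of $\Phi_{\mf l}$, respectively $\{e_i+e_{2m+1-i}\}$. Then $\Phi_{\mf l}\setminus A_1$ has a maximal element $\beta'$ lying below only one element of $S$: the next root of the chain, respectively $2e_{m+1}$. Since $-\beta'\in\Pi$, we have $\beta'\in A$. So $\beta'$ is below two elements of $R$. These are adjacent to $-\beta'$ in the Dynkin diagram, hence lie in $S$, a contradiction.
\end{proof}

Homomorphisms between the modules $N(\zeta)$ with $\zeta$ regular were classified by Boe, Enright and Shelton \cite{BES}. We include a proof of the case we need.

\begin{lemma}\label{hom}
Let $\mf l$ be a simple Levi subalgebra for $\Delta_A$, of tube type, with $r_{\mf l}$ dividing $\#\Phi_{\mf l}$. Then $\Hom\big(N(\zeta_{A\cup\Phi_{\mf l}}),N(\zeta_{A\setminus\Phi_{\mf l}})\big)\ne0$.
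\end{lemma}
\begin{proof}
Suppose first that $\mf l=\mf g$. In the module $N(\zeta_\emptyset)=S(\mf p^-)$, induced from the trivial character, the power $\det^{\#\Phi/r}$ of the Jordan determinant is killed by $\mf p^+$ \cite{FK}. It has weight $-\langle\Phi\rangle$, which proves this case.

In general let $Q=K_\C\exp(\mf p^+)$. For an upper set $B$, let $O_B$ be the $Q$-orbit, in the flag variety $\check D$, of the Borel subalgebra with roots $\Delta_B$. Under localization \cite{BB} and the Riemann--Hilbert correspondence, $N(\zeta_B)$ corresponds to the extension by zero of $\C_{O_B}[\dim O_B]$.

Let $p:\check D\to G_\C/P$ be the projection whose fibers are flag varieties of $\mf l$. The two orbits in question have the same image $Qy$, and $p^{-1}(Qy)=Q\times_{Q_y}p^{-1}(y)$. The connected group $Q_y$ acts on the fiber through the analogue of $Q$ for $\mf l$. The two orbits meet the fiber in its closed and its open orbit. Restriction to the fiber is an equivalence on equivariant perverse sheaves, and extension by zero from $p^{-1}(Qy)$ is fully faithful. So the space of homomorphisms is the same as for $\mf l$.
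\end{proof}

\begin{theorem}\label{necessary}
Suppose that $(\zeta,\beta)\ne0$ for all $\beta\in I$ and that $\cP$ is injective. Then \eqref{H} holds, and \eqref{W} holds for $A=\{\beta\in\Phi:(\zeta,\beta)\ge0\}$.
\end{theorem}
\begin{proof}
Theorem \ref{dichotomy} gives \eqref{H}. Suppose \eqref{W} fails, and take $\mf l$ and $S$ from Lemma \ref{levi}. Put $I'=I\cap A$ and $J'=\Phi\setminus I'$.

\textbf{Step 1.} We show that $(I',\zeta_{A\cup\Phi_{\mf l}})$ is good. By Lemma \ref{transl}(3) and (1), $(I',\zeta_A)$ is good. Add the roots of $\Phi_{\mf l}\setminus A$ to $A$ one at a time, from the top down. Each step crosses the wall of a root outside $I'$ to its positive side. So it preserves goodness, by Lemma \ref{transl}(2) and (3) applied to a generic integral point of that wall.

\textbf{Step 2.} We show that this pair is not good. By Lemma \ref{hom}, the module $N=N(\zeta_{A\setminus\Phi_{\mf l}})=S(\mf p^-)\otimes V^*$ contains a primitive vector $v$ of weight $-\langle A\cup\Phi_{\mf l}\rangle$. Its image in
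$$N/\mf p_{-I'}N=S(\mf p^-/\mf p_{-I'})\otimes V^*$$
is an $\mf n_\cc$-homomorphism $V\to S(\mf p^-/\mf p_{-I'})$. This map is determined by its value on the highest weight vector, and that value has weight $-\langle\Phi_{\mf l}\rangle$. Since $S$ meets $I'$, Lemma \ref{coweight}(2) shows that $\langle\Phi_{\mf l}\rangle\notin\N J'$. So the value is zero, and $v\in\mf p_{-I'}N$.

Let $\mf n$, $\omega$ and $q$ now refer to $I'$. As $N$ is free over $S(\mf p_{-I'})$, we have $H^i(\mf p_{-I'},N)=0$ for $i<q$. Join $\mf p_{-I'}$ to the nilpotent algebra $\mf n$ by a chain of subalgebras, each an ideal in the next. The Hochschild--Serre spectral sequences show that the restriction
$$H^q(\mf n,N)\to H^q(\mf p_{-I'},N)\cong N/\mf p_{-I'}N$$
is injective. Hence $[v\omega]=0$, contradicting Step 1.
\end{proof}

Finally we give two criteria which allow $\zeta$ to be orthogonal to roots of $I$.

\begin{theorem}\label{scalar}
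(1) If \eqref{H} holds and $N(\zeta)$ is irreducible, then $\cP$ is injective.

(2) Let $M$ be the centralizer of $\mu'$ in $K_\C$. If $M\cdot\mf p_J=\mf p^+$, then $\cP$ is injective.

(3) If $\mu'$ is orthogonal to $\Dc$, then $\cP$ is injective if and only if \eqref{H} holds.
\end{theorem}
\begin{proof}
(1) Apply Proposition \ref{test} with $R=R_r$.

(2) Let $v\in E$ be primitive of weight $-\mu'$. Then $v$ is an $M$-invariant vector of $E'=E\otimes\C_{\mu'}$. Let $\mf n_M=\mf n_\cc\cap\operatorname{Lie}M$, and let $B_M\subset M$ be the Borel subgroup with this nilradical. The map $p:Y=M\times_{B_M}\mf p_J\to\mf p^+$ is proper and surjective. On $M/B_M\times\mf p^+$, the sheaf $\cO_Y$ is resolved by the Koszul complex of the bundle $M\times_{B_M}\mf p_{-I}$.

Let $\mf s=\mf n_M\ltimes\mf p_{-I}\subset\mf n$. We have $C^\bullet(\mf s,E)=C^\bullet(\mf n_M,C^\bullet(\mf p_{-I},E))$ and
$$C^k(\mf p_{-I},E)\otimes\C_\mu=\textstyle\bigwedge^{q-k}\mf p_{-I}\otimes E'.$$
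Bott's formula $H^*(M/B_M,M\times_{B_M}U)^M=H^*(\mf n_M,U)^T$ \cite{Bott} therefore gives
$$H^q(\mf s,E)_{-\mu}=H^0\big(Rp_*\cO_Y\otimes^L_{S(\mf p^-)}E'\big)^M.$$
Here $[v\omega]$ is the image of $v$ under the map induced by $\cO_{\mf p^+}\to Rp_*\cO_Y$. For a proper surjection onto a smooth complex variety, the latter has a left inverse in the derived category \cite{Kov,Bh}. So $[v\omega]$ is non-zero already on $\mf s$.

(3) Here $M=K_\C$. Under \eqref{H}, the closed set $K_\C\cdot\mf p_J$ contains the open orbit, so (2) applies. The converse follows from Theorem \ref{dichotomy}.
\end{proof}

\section{Penrose transformation on compact quotients}\label{cpt}

In this section, we prove Theorem \ref{D}. The group $G_\R$ need not be simple.

\begin{theorem}\label{compact1}
For every $\mu'$, the map $\cP:H^0(X',L_{\mu'})\to H^q(X,L_\mu)$ is injective.
\end{theorem}
\begin{proof}
Suppose $F\omega=d\Psi$. Restriction to the abelian algebra $\mf p_{-I}$ gives $F=\sum_{\beta\in I}e_{-\beta}f_\beta$ with $f_\beta\in C^\infty(\Gamma\backslash G_\R)$. The formal adjoint of $e_{-\beta}$ is a multiple of $e_\beta$, and $e_\beta F=0$. Integrating by parts over the compact manifold $\Gamma\backslash G_\R$, we get $\|F\|^2=0$.
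\end{proof}

The next proof follows Parthasarathy's method \cite{Par}, which combines unitarity with the Casimir operator.

\begin{theorem}\label{compact2}
Suppose that $\zeta$ is strictly dominant for $\Delta_\Phi$, and put $\nu=\mu'-\langle\Phi\rangle$. Then for all $k$,
$$H^k(X,L_\mu)\cong\bigoplus_BH^0(X',L_{\mu'-\langle B\rangle}),$$
where $B$ runs over the lower sets of $\Phi$ orthogonal to $\nu$ with $\#(B\cap J)-\#(B\cap I)=k-q$. In particular, $\cP$ is an isomorphism if $(\nu,\beta)>0$ for all $\beta\in I$.
\end{theorem}
\begin{proof}
The space $H^k(X,L_\mu)$ is the sum of the $\sH^k_\zeta(E)$ over the irreducible constituents $E$ of $L^2(\Gamma\backslash G_\R)$, with multiplicity \cite{GGK}. Only those with Casimir eigenvalue $|\zeta|^2-|\rho|^2$ contribute. Fix such an $E$.

By Kostant's theorem \cite{Kos}, a non-zero term of \eqref{HS} comes from a $K$-type $V_\tau^*\subset E$ with $w(\tau+\rho')=\zeta-\langle B\rangle$, where $w\in W_K$ has length $j$. By unitarity, $\sum e_{-\beta}e_\beta\le0$. So \eqref{cas} gives $|\zeta-\langle B\rangle|\ge|\zeta|$, with equality only if $\mf p^+$ kills $V_\tau^*$.

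On the other hand, $\zeta=\nu+\zeta_\Phi$ with $\nu$ dominant for $\Delta_\Phi$, and
$$|\zeta-\langle B\rangle|^2-|\zeta|^2=-2(\nu,\langle B\rangle)+\big(|\zeta_\Phi-\langle B\rangle|^2-|\zeta_\Phi|^2\big).$$
Both terms are $\le0$. By \cite{Kos}, the second vanishes only if $\Dc\cup(\Phi\setminus B)\cup-B$ is a positive system. Hence $B$ is a lower set orthogonal to $\nu$. Then $\zeta-\langle B\rangle=\nu+\zeta_{\Phi\setminus B}$ is $\Dc$-dominant. So $j=0$ and $E=L(\zeta-\langle B\rangle)$.

For such an $E$, the spectral sequence \eqref{HS} has exactly one non-zero term, of dimension one. The multiplicity of $E$ is $\dim H^0(X',L_{\mu'-\langle B\rangle})$. This proves the formula. If $(\nu,\beta)>0$ on $I$, only $B=\emptyset$ contributes in degree $q$, and we apply Theorem \ref{compact1}.
\end{proof}

\section{Examples}\label{ex}

In this section, we illustrate the results with classical groups. For $SU(m,n)$ we write $\Phi=\{e_i-f_j\}$, and describe a positive system by an ordering of the $e_i$ and $f_j$.

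\begin{example}[$SU(2,2)$]\label{counter}
Let $\Delta_+$ be given by $e_1>f_1>e_2>f_2$. Then $I=\{e_1-f_1,\,e_1-f_2,\,e_2-f_2\}$ and $q=3$. The weight $\mu'=0$ satisfies \eqref{LS}, with $\alpha=e_1-e_2$ or $f_1-f_2$, and $H^0(D',\cO)\ne0$. But $\dim_\C K/T=2$, and coherent cohomology on $D$ vanishes above this degree \cite{SW84}. So $\cP=0$, contrary to \cite[Theorem 0.2]{LS}.

The proof in \cite{LS} defines a form $\Xi$ by setting the fiber coordinate of $K_\C/T_\C\to K_\C/B_K$ equal to zero in local trivializations. These local definitions need not agree on overlaps.
\end{example}

\begin{example}[$SU(2,3)$]
Even \eqref{LS} and \eqref{H} together do not imply injectivity. Take $I=\{e_1-f_2,\,e_1-f_3\}$ and $\mu'=2(e_1+e_2-f_2-f_3)$. Both conditions hold, and $\zeta$ is regular. The set $A=\{e_i-f_j:j\ge2\}$ has width $2$, while $A\setminus I$ is a chain. So $\cP$ is neither zero nor injective.
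\end{example}

\begin{example}[$SU(n,1)$]
Here $\Phi$ is a chain $\beta_1>\dots>\beta_n$, and $I=\{\beta_1,\dots,\beta_q\}$ with $0<q<n$. So \eqref{H} holds. If $\zeta$ is singular, it is the only strictly $\Dc$-dominant point of its $W$-orbit, so $N(\zeta)$ is irreducible. Hence all weights are decided: $\cP$ fails to be injective exactly when
$$\zeta\text{ is regular and }(\zeta,\beta_1)>0>(\zeta,\beta_{q+1}).$$
For $n=2$ and $\mu'=\langle\Phi\rangle$, the transformation on any compact quotient has a one-dimensional cokernel, coming from $B=\Phi$.
\end{example}

\begin{example}[$Sp(2n,\R)$]
Consider the period domain with all Hodge numbers equal to one. In the coordinates of \cite{LS}, $I=\{e_i+e_j:i\le j,\ i\text{ odd}\}$. This set contains $e_1+e_2,e_3+e_4,\dots$, and also $2e_n$ if $n$ is odd. These roots form a strongly orthogonal set of rank $n$, so $R_r\subset I$ by Lemma \ref{uncross}. Thus $\cP$ vanishes on $D$ for every weight, although it is injective on every compact quotient.
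\end{example}

The following case remains open.

\begin{problem}
Assume \eqref{H}. Decide whether $\cP$ is injective when $\zeta$ is orthogonal to a root of $I$ and neither Theorem \ref{sufficient} nor Theorem \ref{scalar} applies.
\end{problem}

\end{document}
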